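\documentclass{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sig}{sig}

\title{Existence of the Fock representation of deformed CCR.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We study Wick relations whose operator of coefficients $T$ is braided but need not be a contraction. We prove that the Fock form can first lose positivity only where the full twist is at least $1$. This leads to a complete solution of the existence problem for the two classical families. For an arbitrary Hermitian matrix $(q_{ij})$, the $q_{ij}$-CCR have a Fock representation if and only if $q_{ii}\ge-1$ for all $i$ and, for $i\ne j$,
\[
|q_{ij}|\le 1,\qquad |q_{ij}|^2\in\{0,1,q_{ii}^{-1},q_{ii}^{-2},\ldots\}\ \text{ whenever } q_{ii}>1 .
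\]
For every braided $T$ with two eigenvalues, in particular for the twisted CCR, the admissible parameters are also determined. They form a set of Wallach type.
\end{abstract}

\section*{Introduction}
Deformations of the canonical commutation relations (CCR) are a standing source of operator algebras, and much of their theory passes through one representation, the Fock one. Two families have served as the main test cases.
\begin{itemize}
\item The $q_{ij}$-CCR of Bo\.zejko and Speicher (see \cite{bs}),
\begin{equation}\label{qij}
a_i^*a_j=\delta_{ij}1+q_{ij}a_ja_i^*,\quad q_{ji}=\overline{q}_{ij},\quad i,j=1,\ldots,d.
\end{equation}
\item The twisted CCR of Pusz and Woronowicz (see \cite{pw}), which we write with two parameters $\alpha,\beta>0$:
\begin{equation}\label{tw}
a_i^*a_i=1+\alpha a_ia_i^*+(\alpha-\beta)\sum_{k<i}a_ka_k^*,\qquad
a_i^*a_j=\sqrt{\alpha\beta}\,a_ja_i^*,\ i\ne j.
\end{equation}
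The original relations have $\alpha=\mu^2$, $\beta=1$.
\end{itemize}

Both are Wick relations in the sense of \cite{jsw}. These are given by a self-adjoint operator $T$ on $V\otimes V$, $V=\mathbb{C}^d$, and read
\[
a_i^*a_j=\delta_{ij}1+\sum_{k,l}\langle e_i\otimes e_l,T(e_j\otimes e_k)\rangle\, a_la_k^* .
\]
A Fock representation is a $*$-representation on a pre-Hilbert space with a nonzero cyclic vector annihilated by all $a_i^*$. Let $T_r$ be $T$ acting in the factors $r,r+1$ of $V^{\otimes n}$. We assume that $T$ is braided, $T_1T_2T_1=T_2T_1T_2$, as it is in both examples. Then the product $T_w$ along a reduced word for $w\in S_n$ is well defined, and the Fock representation exists if and only if
\[
P_n=\sum_{w\in S_n}T_w\ \ge 0\quad\text{for all } n
\]
(see \cite{bs,jsw}). Note that $P_n=(1\otimes P_{n-1})R_n$, where $R_n=1+T_1+\cdots+T_1\cdots T_{n-1}$.

Bo\.zejko and Speicher \cite{bs} proved positivity for $\|T\|\le1$, and the later theory has mostly stayed in this range. The kernel of $P_n$ was found in \cite{jps}. Proskurin and Samoilenko \cite{ps} showed that the $C^*$-algebra of the twisted CCR does not depend on $\mu\in(-1,1)$ and acts faithfully on the Fock space. Kuzmin \cite{kuz} identified the Fock $C^*$-algebra of (\ref{qij}) for $q_{ij}=q\in(-1,1)$ with the Cuntz--Toeplitz algebra. The question which precedes all of these, namely for which $T$ there is a Fock representation at all, is described in \cite{kuz} as a central problem of the theory. For $\|T\|>1$ the only general sufficient condition known to us is $T\ge0$ (see \cite{jsw}). The continuity argument of \cite{bs} does not extend, since positivity may hold for $T$ and fail for $tT$ with $t<1$ arbitrarily close to $1$.

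In this paper we give a method which needs no bound on $T$, and we use it to solve the problem for both families. Let $w_0$ be the longest permutation. The \emph{full twist} $\Theta_n=T_{w_0}^2$ is a positive operator commuting with all $T_r$. In Sec.~1 we prove an identity for signatures which implies, for every braided $T$,
\[
P_k\ge0\ \text{ for } k<n\quad\Longrightarrow\quad P_n\ge0\ \text{ on the spectral subspace } \Theta_n<1 .
\]
We also show that on any ray $\{tT\}$ the Fock representation exists on an interval and on an at most countable set beyond it.

In Sec.~2 we prove the criterion for (\ref{qij}) stated in the abstract and find the kernel of the Fock form. After taking logarithms, the conditions on $|q_{ij}|$ are those defining the Cartan matrix of a generalized Kac--Moody algebra \cite{bor}, with entries $-\infty$ allowed.

In Sec.~3 we treat all braided $T$ with two eigenvalues. In particular, for $d\ge2$ the relations (\ref{tw}) have a Fock representation if and only if either $\alpha,\beta\le1$, or $\alpha>1$ and $\beta\in\{1,\alpha^{-1},\alpha^{-2},\ldots\}$. In both sections the part $\Theta_n\ge1$ is handled by a separate argument, and we do not claim a classification of all braided $T$.

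\begin{remark}
Several ideas are borrowed. The full twist plays the role of the Casimir operator in the unitarity proof of Kac and Peterson \cite{kp}. The systems of Sec.~1 are essentially the data by which Kapranov and Schechtman \cite{ks} describe perverse sheaves on symmetric powers of $\mathbb{C}$; we use no geometry. Signatures are followed through degenerations as in Vogan \cite{vog}. The rank one formulas of Sec.~2 are standard for quantum groups \cite{lus}. Sevenhant and Van den Bergh \cite{sv} derived the Borcherds conditions and the Serre relations from the positivity of Green's form on a Hall algebra, so the main point of Theorem~\ref{t2} is sufficiency. If all $q_{ii}>1$ and no $q_{ij}$ vanishes, the admissible relations are, up to phases, Kashiwara's $q$-boson relations \cite{kas}, and this special case can also be reached through quantum Kac--Moody algebras. The model in Sec.~3 follows Rosso \cite{ros}.
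\end{remark}

All forms are linear in the second argument. The signature $\sig$ of a Hermitian form, possibly degenerate, is the number of its positive squares minus the number $\nu$ of its negative squares. We put $[k]_q=1+q+\cdots+q^{k-1}$, $\mathbb{Z}_+=\{0,1,2,\ldots\}$ and $0^0=1$.

\section{Signature of the Fock form.}
Fix $n\ge2$. The letters $I,J$ denote compositions of $n$, i.e.\ ordered tuples of positive integers with sum $n$. We write $\ell(I)$ for the number of parts, and $J\succeq I$ if $J$ refines $I$. We shall scale $T$ down to $0$ and keep track of what happens at each degeneration. The objects which appear there are no longer Fock spaces, so we need a wider class.

A \emph{system} $E$ is a family of finite-dimensional complex spaces $E_I$ with three kinds of linear maps between them:
\begin{itemize}
\item merges $m=m_{p,q}$, which replace adjacent parts $p,q$ by $p+q$;
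\item splits $\delta=\delta_{p,q}$, which replace a part $p+q$ by $p,q$;
\item crossings $c=c_{p,q}$, which replace adjacent parts $p,q$ by $q,p$.
\end{itemize}
We indicate the position of these maps by tensor notation, and require the axioms of a graded braided bialgebra.
\begin{enumerate}
\item[(i)] Maps acting on disjoint sets of parts commute, $m$ is associative, $\delta$ is coassociative, and $c$ satisfies the braid relation.
\item[(ii)] The following identities and their mirror images hold:
\[
c(m\otimes1)=(1\otimes m)(c\otimes1)(1\otimes c),\quad
(1\otimes\delta)c=(c\otimes1)(1\otimes c)(\delta\otimes1).
\]
\item[(iii)] $\delta_{r,s}m_{p,q}=\sum(m\otimes m)(1\otimes c\otimes1)(\delta_{p',p''}\otimes\delta_{q',q''})$. The sum is over nonnegative integers with $p'+p''=p$, $q'+q''=q$, $p'+q'=r$. Zero parts are deleted, and maps involving them are identities.
\end{enumerate}
Crossings need not be invertible. The \emph{level} of $E$ is the largest $\ell(I)$ with $E_I\ne0$; the zero system has level $0$. An \emph{invariant form} on $E$ is a family of Hermitian forms on the $E_I$, possibly degenerate, for which $m_{p,q}$ is adjoint to $\delta_{p,q}$ and $c_{p,q}$ is adjoint to $c_{q,p}$. The orthogonal complement of a subsystem is then a subsystem. Put
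\[
\chi(E)=\sum_I(-1)^{\ell(I)}\dim E_I,\qquad
\sigma(E)=\sum_I(-1)^{\ell(I)}\sig E_I .
\]

A \emph{braided space with $k$ letters} is a finite-dimensional space $L=\bigoplus_{\ell(J)=k}L_J$ with operators $c_1,\ldots,c_{k-1}$ which satisfy the braid relations, $c_r$ interchanging the parts $r,r+1$ of the index $J$. The operators $c_w$, $w\in S_k$, are defined by reduced words. We call $L$ \emph{Hermitian} if it carries a nondegenerate Hermitian form $h$ for which the $L_J$ are orthogonal and the $c_r$ are self-adjoint. Define
\[
M(L)_I=\bigoplus_{J\succeq I,\ \ell(J)=k}L_J .
\]
We think of $x\in L_J\subset M(L)_I$ as a word of $k$ letters, whose degrees are the parts of $J$, cut into blocks whose degrees are the parts of $I$. A merge erases a cut. A crossing interchanges two blocks by the corresponding $c_w$. The split $\delta_{p,q}$ of a block is $\sum c_w$, taken over all ways of moving a subword of degree $p$ to the front of the block, with the order kept inside the subword and inside its complement; a new cut is placed after the subword.

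\begin{lemma}\label{l1}
\textup{(a)} $M(L)$ is a system.

\textup{(b)} If $L$ is Hermitian, then $h$ has a unique extension to an invariant form on $M(L)$. It is $\sum_w h(x,c_wy)$, where $w$ runs over the permutations preserving each block of $y$.

\textup{(c)} Let $E$ have level $k$ and $L=\bigoplus_{\ell(J)=k}E_J$. Then iterated merges define a morphism of systems $\varphi\colon M(L)\to E$ which is the identity on $L$.
\end{lemma}
\begin{proof}
(a) This is the usual verification for a braided tensor algebra. The two sides of each axiom, applied to $x\in L_J$, are sums over the same rearrangements of the letters. In no term does a pair of letters cross twice, so a rearrangement $w$ contributes $c_wx$ on either side.

(b) The form is Hermitian because $c_w^*=c_{w^{-1}}$. A permutation of a block, after which an initial segment has degree $p$, factors uniquely as $uv$, where $v$ occurs in $\delta_{p,q}$ and $u$ preserves the two new blocks. Here $c_{uv}=c_uc_v$, and hence $m$ and $\delta$ are adjoint. If $v$ interchanges two adjacent blocks and $w$ preserves all blocks, then $c_vc_w=c_{vwv^{-1}}c_v$, which gives the assertion for crossings. The extension is unique since $M(L)$ is spanned by merges of elements of $L$.

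(c) The map $\varphi$ is well defined and commutes with merges by (i). It commutes with crossings by (ii). All splits of $E$ vanish on $L$, since $E$ has level $k$. Write a block as the merge of its first letter with the remaining ones and apply (iii). The first letter either stays in front, or crosses the left part of the split remainder. Together with (ii), this is the recursion satisfied by the splits of $M(L)$. So $\varphi$ commutes with splits, by induction on the number of letters in the block.
\end{proof}

On any system define the antipode of the $r$-th part $i_r$ of $I$ by
\[
A_r=\sum_{G}(-1)^{\ell(G)}m^G\delta^G .
\]
Here $G$ runs over the compositions of $i_r$, the map $\delta^G$ splits this part according to $G$, and $m^G$ merges it back. Let $Z$ be the operator on $\bigoplus_IE_I$ which equals $c_{w_0}A_1\cdots A_{\ell(I)}$ on $E_I$, where $c_{w_0}$ reverses the order of the parts. We call $E$ \emph{small} if the spectral radius of $Z$ is less than $1$. As $Z$ is a fixed expression in the structure maps, subsystems and quotients of a small system are small.

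\begin{lemma}\label{l2}
\textup{(a)} On a block of $M(L)$ with $j$ letters the antipode is $(-1)^jc_{w_0}$, where $w_0\in S_j$. The system $M(L)$ is small if and only if $c_{w_0}$, $w_0\in S_k$, has spectral radius less than $1$ on $L$.

\textup{(b)} If $E\ne0$ is small and $L$ is as in Lemma~\ref{l1}\textup{(c)}, then $k\ge2$ and $M(L)$ is small.
\end{lemma}
\begin{proof}
(a) The antipode is a signed sum over the ordered set partitions of the $j$ letters. The partitions producing a given rearrangement correspond to the sets of cuts of the rearranged word which contain all its descents. Their signs cancel unless every position is a descent. This proves the first claim. Hence $Z$ acts on each summand $L_J$ as $(-1)^kc_{w_0}$, $w_0\in S_k$, and $Z^2$ preserves this summand and acts as $c_{w_0}^2$.

(b) The splits vanish on $L\subset E$, so there $A_r=-1$ and $Z=(-1)^kc_{w_0}$. For $k=1$ this operator would be $-1$.
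\end{proof}

Next we recall the Jantzen filtration, see \cite[\S3]{vog}.
\begin{lemma}\label{l3}
Let $h_t$ be Hermitian forms on a finite-dimensional space $X$, polynomial in $t\in\mathbb{R}$ and nondegenerate for some $t$. Fix $t_0$. Let $X^j$ consist of the values $x(t_0)$ of analytic germs $x(t)$ such that $h_t(x(t),y)=O(|t-t_0|^j)$ for all $y\in X$. Then
\[
h^j(x(t_0),y(t_0))=\lim_{t\to t_0}(t-t_0)^{-j}h_t(x(t),y(t))
\]
is a well defined Hermitian form on $X^j$, and for $t\ne t_0$ close to $t_0$
\[
\sig h_t=\sig h_{t_0}+\sum_{j\ge1}\operatorname{sgn}(t-t_0)^j\sig h^j .
\]
\end{lemma}
\begin{proof}
By Rellich's theorem on analytic diagonalization, $X$ has a basis, analytic in $t$ near $t_0$, in which $h_t$ is diagonal with entries $\pm(t-t_0)^{j_r}$. Then $X^j$ is spanned by the basis vectors with $j_r\ge j$, and both statements can be read off.
\end{proof}

\begin{proposition}\label{p1}
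If $E$ is small, then $\chi(E)=0$, and $\sigma(E)=0$ for every invariant form on $E$.
\end{proposition}
\begin{proof}
We use induction on the level $k$, the case $E=0$ being trivial. Let $L$ and $\varphi$ be as in Lemma~\ref{l1}(c). By Lemma~\ref{l2}, $M(L)$ is small and $k\ge2$. The latter gives
\begin{equation}\label{alt}
\sum_{I\preceq J}(-1)^{\ell(I)}=0\quad\text{whenever }\ell(J)=k .
\end{equation}
Thus $\chi(M(L))=0$. The kernel and the cokernel of $\varphi$ are small and have level less than $k$, so $\chi(E)=0$.

Now let $E$ carry an invariant form. Factoring out the radical, we may assume that it is nondegenerate, so that $L$ is Hermitian. For any subspace $U$ of a nondegenerate Hermitian space $X$ one has $\sig X=\sig U+\sig U^\perp$. Apply this to the image of $\varphi$. Its orthogonal complement is small and has level less than $k$. Therefore $\sigma(E)=\sigma(M(L))$, where $M(L)$ has the pulled back form, which is the form of Lemma~\ref{l1}(b).

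Let $L_t$ be $L$ with the same form and with the operators $tc_r$. The systems $M(L_t)$ have the same underlying spaces, and their structure maps and forms $h_t$ are polynomial in $t$. They are small for $0\le t\le1$. At $t=0$ each $M(L_0)_I$ is the orthogonal sum of the spaces $L_J$, $J\succeq I$. So $h_0$ is nondegenerate, and $\sigma(M(L_0))=0$ by (\ref{alt}).

It remains to see that $\sigma(M(L_t))$ is locally constant on $[0,1]$. Fix $t_0$ and apply Lemma~\ref{l3} for each $I$. If $f_t$ is a structure map and $g_t$ is the adjoint structure map, then
\[
h_t(f_tx(t),y(t))=h_t(x(t),g_ty(t)).
\]
Hence the spaces $X^j$ form a subsystem of $M(L_{t_0})$, on which $h^j$ is an invariant form. This subsystem is small. For $j\ge1$ its level is less than $k$, since $h_{t_0}$ is nondegenerate on $L$. By induction $\sigma(X^j)=0$ for $j\ge1$, and Lemma~\ref{l3} gives $\sigma(M(L_t))=\sigma(M(L_{t_0}))$ near $t_0$.
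\end{proof}

Let now $T_1,\ldots,T_{n-1}$ be self-adjoint operators on a finite-dimensional Hilbert space $H$, satisfying the braid relations. Take $L=L_{(1,\ldots,1)}=H$. Then each $M(L)_I$ is $H$, with the form given by $P_I=\sum_{w\in S_I}T_w$, where $S_I$ is the Young subgroup. The iterated splits $\delta^I\colon M(L)_{(n)}\to M(L)_I$ satisfy, by Lemmas~\ref{l1} and~\ref{l2},
\begin{equation}\label{sol}
P_I\delta^I=P_n,\qquad 1+(-1)^nT_{w_0}=\sum_{I\ne(n)}(-1)^{\ell(I)}\delta^I .
\end{equation}
This is the Euler--Solomon identity used in \cite{bs}. If $\|T_{w_0}\|<1$, we apply Proposition~\ref{p1} to the quotient of $M(L)$ by its radical, and use $2\nu=\operatorname{rank}-\sig$. We arrive at the following theorem.

\begin{theorem}\label{t1}
Let $T_1,\ldots,T_{n-1}$ be self-adjoint operators on a finite-dimensional Hilbert space, satisfying the braid relations. If $\|T_{w_0}\|<1$, then
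\[
\nu(P_n)=\sum_{I\ne(n)}(-1)^{\ell(I)}\nu(P_I).
\]
In particular, if $P_I\ge0$ for all $I\ne(n)$, then $P_n\ge0$.
\end{theorem}

\begin{corollary}\label{c1}
Let $T$ be self-adjoint and braided. If $P_k\ge0$ for $k<n$, then $P_n\ge0$ on the spectral subspace $\Theta_n<1$ of $V^{\otimes n}$. Consequently, if $\|\Theta_n\|<1$ for all $n>n_0$, then the Fock representation exists if and only if $P_n\ge0$ for $n\le n_0$.
\end{corollary}
\begin{proof}
The subspace is invariant under all $T_r$, and each $P_I$, $I\ne(n)$, is a tensor product of operators $P_k$ with $k<n$.
\end{proof}

Taking $n_0=1$ we recover the theorem of \cite{bs} for $\|T\|<1$, and then for $\|T\|\le1$ by passing to the limit. The next statement shows that discrete sets of parameters, which we shall meet below, are the only possibility beyond a threshold.

\begin{proposition}
Let $T$ be self-adjoint and braided. There is $t_0\in(0,\infty]$ such that all $P_n(tT)$ are strictly positive for $0\le t<t_0$, while each $t>t_0$ for which $tT$ has a Fock representation satisfies $t^{n(n-1)}\vartheta=1$ for some $n\ge2$ and some eigenvalue $\vartheta$ of $\Theta_n$.
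\end{proposition}
\begin{proof}
Write (\ref{sol}) for $tT$ and multiply by $1-(-1)^n(tT)_{w_0}$. On the $\vartheta$-eigenspace of $\Theta_n$ we get
\begin{equation}\label{pole}
1-t^{n(n-1)}\vartheta=C(t)P_n(tT),
\end{equation}
where $C$ is rational and has no poles where the $P_k(tT)$, $k<n$, are invertible.

Suppose that all $P_n(t_1T)$ are strictly positive. We show by induction on $n$ that the same holds on $[0,t_1]$. By (\ref{pole}), on each eigenspace $P_n(tT)^{-1}$ has at most one pole in $[0,t_1]$, and this pole is simple. So each analytic branch of eigenvalues has at most one zero, also simple. Being positive at both ends, it has none.

Let $t_0$ be the supremum of such $t_1$; it is positive by \cite{bs}. If $t>t_0$ and all $P_n(tT)\ge0$, apply (\ref{pole}) to the least $n$ for which $P_n(tT)$ is singular.
\end{proof}

\section{Fock representation of $q_{ij}$-CCR.}
For (\ref{qij}) we have $T(e_j\otimes e_i)=q_{ij}e_i\otimes e_j$. For $i>j$ write $q_{ij}=\omega_{ij}|q_{ij}|$ with $|\omega_{ij}|=1$. The unitary which multiplies $e_{i_1}\otimes\cdots\otimes e_{i_n}$ by $\prod_{r<s,\ i_r>i_s}\omega_{i_ri_s}$ intertwines the $T_r$ with the operators obtained on replacing $q_{ij}$ by $|q_{ij}|$, $i\ne j$. Thus we assume from now on that $q_{ij}=q_{ji}\ge0$ for $i\ne j$.

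Let $F=\mathbb{C}\langle x_1,\ldots,x_d\rangle=\bigoplus_nV^{\otimes n}$, with the form $(u,v)=\langle u,P_nv\rangle$. The components $F_\gamma$ of multidegree $\gamma\in\mathbb{Z}_+^d$ are orthogonal. Denote the multidegree of $x_i$ by $\varepsilon_i$, and for $u\in F_\gamma$ put
\[
\tau_i(u)=\tau_i(\gamma)=\prod_jq_{ij}^{\gamma_j}.
\]
The left and the right multiplication by $x_i$ have adjoints $\partial_i$ and $\partial_i'$, which are the components of the splits $\delta_{1,n-1}$ and $\delta_{n-1,1}$. We have $\partial_i\partial_j'=\partial_j'\partial_i$, $\partial_ix_j=\partial_i'x_j=\delta_{ij}$ and, for homogeneous $u,v$,
\[
\partial_i(uv)=\partial_i(u)v+\tau_i(u)u\,\partial_i(v),\qquad
\partial_i'(uv)=u\,\partial_i'(v)+\tau_i(v)\partial_i'(u)v .
\]
The radical $N$ of the form is a graded two-sided ideal, stable under these operators. An element of positive degree annihilated by all $\partial_i$ lies in $N$. The form is nondegenerate on $B=F/N$, and we have to decide when it is positive.

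Put $D_iu=x_iu-\tau_i(u)ux_i$. Direct substitution shows that $D_i$ preserves each $\ker\partial_j'$, and that
\begin{align}
&D_i(uv)=D_i(u)v+\tau_i(u)uD_i(v),\label{leib}\\
&\partial_iD_iu=q_{ii}D_i\partial_iu+(1-\tau_i(u)^2)u,\qquad
\partial_jD_i=q_{ij}D_i\partial_j,\ j\ne i,\label{comm}\\
&(D_iu,v)=(u,\partial_iv)\quad\text{if }\partial_i'v=0.\label{adj}
\end{align}
If $\partial_iu=0$, then (\ref{comm}) gives by induction
\begin{equation}\label{str}
\partial_iD_i^ku=[k]_{q_{ii}}\bigl(1-q_{ii}^{k-1}\tau_i(u)^2\bigr)D_i^{k-1}u .
\end{equation}
If also $\partial_i'u=0$, then by (\ref{adj})
\begin{equation}\label{norm}
(D_i^ku,D_i^ku)=[k]_{q_{ii}}!\prod_{r=0}^{k-1}\bigl(1-q_{ii}^r\tau_i(u)^2\bigr)\,(u,u).
\end{equation}

Suppose that $q_{ii}>1$ and $q_{ij}^2=q_{ii}^{-m}$ with $m\in\mathbb{Z}_+$, $j\ne i$. The \emph{Serre element} $z_{ij}=D_i^{m+1}x_j\in F$ is annihilated by all $\partial_k$, by (\ref{comm}) and (\ref{str}). So $z_{ij}\in N$. It is annihilated by all $\partial_k'$ as well. This is clear for $k\ne j$, and $\partial_j'z_{ij}\in N\cap\mathbb{C}x_i^{m+1}=0$. Call the index $i$ \emph{regular} if $q_{ii}>1$ and $z_{ij}$ is defined for every $j\ne i$.

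\begin{lemma}\label{l4}
Let $i$ be regular. Let $Q$ be the quotient of $F$ by a graded ideal which is stable under $\partial_i,\partial_i'$ and contains all $z_{ij}$, $j\ne i$. Put $K=\ker\partial_i'\subset Q$.

\textup{(a)} $Q=\bigoplus_{k\ge0}Kx_i^k$.

\textup{(b)} If $0\ne u\in K$ is homogeneous and $\partial_iu=0$, then $\tau_i(u)^2=q_{ii}^{-m}$ for some $m\in\mathbb{Z}_+$, and $D_i^{m+1}u=0$.
\end{lemma}
\begin{proof}
Let $K_0\subset K$ be the unital subalgebra generated by all $D_i^kx_j$, $j\ne i$. By (\ref{leib}) and the relations $z_{ij}=0$, the operator $D_i$ preserves $K_0$ and is locally nilpotent on it. Since $x_iu=D_iu+\tau_i(u)ux_i$, the space $\sum_kK_0x_i^k$ is a left ideal containing $1$, and so equals $Q$. For $u\in K$ we have
\begin{equation}\label{right}
\partial_i'(ux_i^k)=[k]_{q_{ii}}ux_i^{k-1}.
\end{equation}
Hence the sum $\sum_kKx_i^k$ is direct and $K=K_0$. This proves (a). For (b), take the largest $m$ with $D_i^mu\ne0$ and apply (\ref{str}) with $k=m+1$.
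\end{proof}

\begin{lemma}\label{l5}
Let $i$ be regular and $\tau_i(\gamma)>1$. If the form is positive on $B$ in total degrees less than $|\gamma|$, then it is positive on $B_\gamma$.
\end{lemma}
\begin{proof}
Take $Q=B$ in Lemma~\ref{l4}. By (\ref{right}), $(ux_i^k,vx_i^l)=\delta_{kl}[k]_{q_{ii}}!\,(u,v)$ for $u,v\in K$. So the form is nondegenerate on each component $K_{\gamma'}$, and it is enough to prove positivity on $K_\gamma$.

The operator $\partial_i$ preserves $K$. By (\ref{adj}), the orthogonal complement of $D_iK_{\gamma'-\varepsilon_i}$ in $K_{\gamma'}$ is $K_{\gamma'}\cap\ker\partial_i$. If $|\gamma'|<|\gamma|$, these two subspaces span $K_{\gamma'}$, because the form is definite there. If $\gamma'=\gamma$, the second one is zero by Lemma~\ref{l4}(b). Therefore
\[
K_\gamma=\sum_{k\ge1}D_i^k\bigl(K_{\gamma-k\varepsilon_i}\cap\ker\partial_i\bigr).
\]
The summands are orthogonal by (\ref{adj}) and (\ref{str}). On each of them the form is given by (\ref{norm}), where $\tau_i(u)^2=q_{ii}^{-m}$. The product in (\ref{norm}) is then positive for $k\le m$ and zero for $k>m$.
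\end{proof}

We call a Hermitian matrix $(q_{ij})$ \emph{admissible} if
\begin{enumerate}
\item[(1)] $q_{ii}\ge-1$ for all $i$, and $|q_{ij}|\le1$ for all $i\ne j$;
\item[(2)] $|q_{ij}|^2\in\{0\}\cup\{q_{ii}^{-m}:m\in\mathbb{Z}_+\}$ whenever $q_{ii}>1$ and $j\ne i$.
\end{enumerate}
Principal submatrices of an admissible matrix are admissible. So when studying $F_\gamma$ we may discard the unused generators and assume that all $\gamma_j>0$.

\begin{lemma}\label{l6}
Let $(q_{ij})$ be admissible and let all $\gamma_j>0$. Then at least one of the following holds.

\textup{(A)} $\|T\|\le1$.

\textup{(B)} The full twist acts on $F_\gamma$ as a scalar $\vartheta<1$.

\textup{(C)} There is a regular index $i$ with $\tau_i(\gamma)>1$.
\end{lemma}
\begin{proof}
In the full twist every pair of letters crosses twice. Hence it acts on $F_\gamma$ as the scalar
\[
\vartheta=\prod_i\rho_i^{\gamma_i},\qquad
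\rho_i=|q_{ii}|^{\gamma_i-1}\prod_{j\ne i}q_{ij}^{\gamma_j}.
\]
If $q_{ii}\le1$, then $\rho_i\le1$. If $q_{ii}>1$ and $\tau_i(\gamma)>1$, then no $q_{ij}$ vanishes, so $i$ is regular and (C) holds. Thus if (C) fails, we have $\rho_i=\tau_i(\gamma)/q_{ii}<1$ for all $i$ with $q_{ii}>1$. If (A) fails too, there is such an $i$, and $\vartheta<1$.
\end{proof}

\begin{theorem}\label{t2}
Let $(q_{ij})$ be any Hermitian matrix. The relations \textup{(\ref{qij})} have a Fock representation if and only if $(q_{ij})$ is admissible.
\end{theorem}
\begin{proof}
Suppose that the form is positive. The equalities $(x_i^2,x_i^2)=1+q_{ii}$ and $(D_ix_j,D_ix_j)=1-q_{ij}^2$ give (1). Suppose that (2) fails for a pair $i,j$. Then the numbers $1-q_{ii}^rq_{ij}^2$, $r\in\mathbb{Z}_+$, are nonzero and eventually negative. If the first negative one has index $r$, then $(D_i^{r+1}x_j,D_i^{r+1}x_j)<0$ by (\ref{norm}), a contradiction.

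Conversely, let the matrix be admissible. We prove positivity on $F_\gamma$ by induction on $|\gamma|$. It is obvious for $|\gamma|\le1$. For $|\gamma|\ge2$ we use Lemma~\ref{l6}. Positivity follows from \cite{bs} in case (A), from Corollary~\ref{c1} in case (B), and from Lemma~\ref{l5} in case (C).
\end{proof}

Each $F_\gamma$ involves finitely many generators, so the theorem holds for infinite families too. We single out one case.

\begin{corollary}
Let all $q_{ii}>1$ and all $q_{ij}\ne0$. Then \textup{(\ref{qij})} has a Fock representation if and only if the numbers $2\log|q_{ij}|/\log q_{ii}$ form a generalized Cartan matrix.
\end{corollary}

For braided $T$ with $\|T\|\le1$ it was proved in \cite{jps} that the radical of the Fock form is the ideal generated by $\ker(1+T)$. Outside this range one has to add the Serre elements, and nothing else.

\begin{theorem}
Let $(q_{ij})$ be admissible, with phases normalised as above. Then $N$ is generated as an ideal by $\ker(1+T)$ and by the elements $z_{ij}$ with $q_{ii}>1$, $q_{ij}\ne0$, $j\ne i$.
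\end{theorem}
\begin{proof}
Let $N_0\subset N$ be the ideal so generated. Its generators are annihilated by all $\partial_k,\partial_k'$, so $N_0$ is stable under these operators. Suppose that $u\in N_\gamma\setminus N_0$, with $n=|\gamma|$ minimal, and apply Lemma~\ref{l6}. Case (A) is excluded by the result of \cite{jps} just quoted.

In case (B), let $v\in N_\gamma$ and $I\ne(n)$. By (\ref{sol}) we have $\delta^Iv\in\ker P_I$. This kernel is contained in $N_0$, since $P_I$ is a tensor product of operators $P_k$ with $k<n$. So $1+(-1)^nT_{w_0}$ maps $N_\gamma$ into $N_0$. The operator $T_{w_0}$ commutes with $P_n$ and therefore preserves $N_\gamma$. Taking $v=(1-(-1)^nT_{w_0})u$ we obtain $(1-\vartheta)u\in N_0$, a contradiction.

In case (C), the minimality of $n$ gives $\partial_iu,\partial_i'u\in N_0$. Then Lemma~\ref{l4}(b) for $Q=F/N_0$ yields $\tau_i(\gamma)\le1$, again a contradiction.
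\end{proof}

\section{Fock representation of twisted relations.}
Let $T$ be a self-adjoint braided operator with two eigenvalues. If $T\ge0$, the Fock representation exists by \cite{jsw}. If $T\le0$, it exists exactly when $T\ge-1$, by \cite{bs} and the equality $P_2=1+T$. So we assume that the spectrum of $T$ is $\{\alpha,-\beta\}$ with $\alpha,\beta>0$, and put $p=\alpha/\beta$.

The $T_r$ give a representation of the Hecke algebra $\mathcal{H}_n$, defined by the braid relations and $(T_r-\alpha)(T_r+\beta)=0$. We need some standard facts (see \cite{mat}). The algebra $\mathcal{H}_n$ is semisimple and has the basis $\{T_w\}$. Its irreducible representations $\pi_\lambda$ are indexed by the partitions of $n$ and branch as for $S_n$, with $\pi_{(n)}(T_r)=\alpha$. The full twist is, up to a scalar, the product of the Jucys--Murphy elements, whence
\begin{equation}\label{cont}
\pi_\lambda(\Theta_n)=\alpha^{\binom n2+c(\lambda)}\beta^{\binom n2-c(\lambda)},\qquad
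c(\lambda)=\sum_{(i,j)\in\lambda}(j-i).
\end{equation}
Clearly $P_n\ge0$ on $V^{\otimes n}$ if and only if $\pi_\lambda(P_n)$ has nonnegative spectrum for all $\lambda$ occurring there. Define
\[
V^{(k)}=\bigcap_{r<k}\ker(T_r-\alpha)\subset V^{\otimes k},\qquad
s=\sup\{k:V^{(k)}\ne0\}\in\{2,3,\ldots,\infty\}.
\]

\begin{lemma}\label{l7}
Each $\lambda$ occurring in $V^{\otimes n}$ has $\lambda_1\le s$. For every integer $k$ with $2\le k\le s$, the partition $(k,1)$ occurs in $V^{\otimes(k+1)}$.
\end{lemma}
\begin{proof}
The restriction of $\pi_\lambda$ to $\mathcal{H}_{\lambda_1}$ contains $\pi_{(\lambda_1)}$, which gives the first claim. By the branching rule, the module generated by $V^{(k)}\otimes V\ne0$ involves only $(k+1)$ and $(k,1)$. Suppose that $(k,1)$ is absent. Then $T_k=\alpha$ on $V^{(k)}\otimes V\otimes V$. This space is invariant under $T_{k+1}$, and the braid relation gives $\alpha^2T_{k+1}=\alpha T_{k+1}^2$ on it. So $T=\alpha$, contrary to our assumption.
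\end{proof}

Let $W$ have an orthonormal basis $y_1,\ldots,y_d$, where now $d\ge2$ is arbitrary. The operator of coefficients of (\ref{tw}) is Jimbo's braiding $T_W$ (see \cite{jim}). It is given by $T_W(y_k\otimes y_k)=\alpha\,y_k\otimes y_k$ and, for $k<l$,
\begin{align*}
T_W(y_k\otimes y_l)&=\sqrt{\alpha\beta}\,y_l\otimes y_k,\\
T_W(y_l\otimes y_k)&=\sqrt{\alpha\beta}\,y_k\otimes y_l+(\alpha-\beta)\,y_l\otimes y_k .
\end{align*}
Assuming $p>1$, we embed its Fock form into a form of Sec.~2. Take generators $x_0,\ldots,x_{d-1}$ and the symmetric matrix
\begin{equation}\label{model}
q_{00}=\alpha,\quad q_{ii}=p\ \ (i\ge1),\quad q_{i,i+1}=p^{-1/2},\quad q_{ij}=1\ \ (|i-j|>1).
\end{equation}
All indices $i\ge1$ are regular. Put $\kappa=(1-p^{-1})^{1/2}$ and define elements of $B$ by
\[
y_1=x_0,\qquad y_{k+1}=\kappa^{-1}D_ky_k .
\]
Multiplication gives a linear map $\psi\colon W^{\otimes n}\to B$, whose image is annihilated by all $\partial_i'$, $i\ge1$.

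\begin{lemma}\label{l8}
$(\psi\xi,\psi\eta)=\langle\xi,P_n(T_W)\eta\rangle$ for all $\xi,\eta\in W^{\otimes n}$.
\end{lemma}
\begin{proof}
For $i\ge1$ we have $\tau_i(y_i)=p^{-1/2}$, $\tau_i(y_{i+1})=p^{1/2}$, and $\tau_i(y_k)=1$ otherwise. We claim that
\begin{equation}\label{act}
\partial_0y_k=\delta_{k1},\qquad
\partial_iy_k=\kappa\,\delta_{i,k-1}y_{k-1},\qquad
D_iy_k=\kappa\,\delta_{ik}y_{k+1}\quad(i\ge1).
\end{equation}
The first two formulas are clear for $k=1$. Suppose that they hold for $y_1,\ldots,y_k$. By Lemma~\ref{l4}(b), $D_iy_l=0$ for $l\le k$ and $i\ne l-1,l$, and $D_l^2y_l=0$ for $l\le k$, $l<d$. In particular the third formula holds for $y_1,\ldots,y_k$. By (\ref{comm}), $\partial_ky_{k+1}=\kappa y_k$. For $j\ne k$ the element $\partial_jy_{k+1}$ is a multiple of $D_k\partial_jy_k$, which vanishes since $D_ky_{k-1}=0$ and $D_k1=0$. This proves (\ref{act}).

Extend $D_i$ and $\partial_i$, $i\ge1$, from $W$ to $W^{\otimes n}$ by the Leibniz rule (\ref{leib}). Then $\psi$ intertwines them with the operators on $B$. They are mutually adjoint for $\langle\cdot,\cdot\rangle$, by (\ref{act}). They also commute with $T_W$ in any two adjacent factors. This is the usual $U_q(\mathfrak{sl}_d)$-invariance of $T_W$, checked at once on the vectors $y_k\otimes y_l$. Together with (\ref{adj}), this shows that $D_i$ and $\partial_i$ are mutually adjoint for both forms in the statement. Hence the space $U$ of those $\xi$ for which the statement holds with all $\eta$ is invariant under $D_1,\ldots,D_{d-1}$.

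Now use induction on $n$. Let $y_1^*=\langle y_1,\cdot\rangle$. We have $T_W(y_1\otimes y_l)=\tau_0(y_l)\,y_l\otimes y_1$ for all $l$, that is, $(y_1^*\otimes1)T_W=\tau_0\otimes y_1^*$. Comparing with the Leibniz rule for $\partial_0$ we get
\[
\partial_0\psi\eta=\psi\bigl((y_1^*\otimes1)R_n\eta\bigr).
\]
Since $P_n=(1\otimes P_{n-1})R_n$, the inductive hypothesis gives $y_1\otimes W^{\otimes(n-1)}\subset U$. Finally, the identity
\[
D_k(y_k\otimes\xi')=\kappa\,y_{k+1}\otimes\xi'+p^{-1/2}y_k\otimes D_k\xi'
\]
shows successively that $y_k\otimes W^{\otimes(n-1)}\subset U$ for all $k$.
\end{proof}

With these lemmas the admissible parameters can be listed.

\begin{theorem}\label{t4}
Let $T$ be a self-adjoint braided operator with spectrum $\{\alpha,-\beta\}$, $\alpha,\beta>0$. The Fock representation exists if and only if one of the following holds.

\textup{(a)} $\alpha\le1$ and $\beta\le1$.

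\textup{(b)} $\alpha>1$ and $\beta=\alpha^{-m}$ for some $m\in\mathbb{Z}_+$.

\textup{(c)} $\alpha>1$, $s<\infty$ and $\beta\le\alpha^{1-s}$.
\end{theorem}
\begin{proof}
The condition $P_2\ge0$ means $\beta\le1$, and (a) is sufficient by \cite{bs}. So let $\alpha>1\ge\beta$; then $p>1$.

\emph{Sufficiency of} (b). Here $q_{01}^2=\alpha^{-m-1}$, so the matrix (\ref{model}) is admissible. By Theorem~\ref{t2} and Lemma~\ref{l8}, $P_n(T_W)\ge0$ for all $n$ and $d$. Take $d=n$. The vectors $T_w(y_1\otimes\cdots\otimes y_n)$ are nonzero multiples of distinct basis tensors. Thus $\mathcal{H}_n$ acts faithfully on $W^{\otimes n}$, and $\pi_\lambda(P_n)$ has nonnegative spectrum for every $\lambda$.

\emph{Sufficiency of} (c). Let $\lambda\ne(n)$ and $k=\lambda_1$. Then
\[
k\,c(\lambda)\le(k-2)\binom n2 .
\]
Indeed, equality holds if $k=1$ and if $\lambda=(k,1)$. For $k\ge2$ we obtain $\lambda$ from $(k,1)$ by adding boxes outside the first row. Adding such a box to a diagram with $r>k$ boxes increases the left side by at most $k(k-2)$, and the right side by $r(k-2)$.

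If $\lambda$ occurs in $V^{\otimes n}$, then $\beta\le\alpha^{1-k}$ by Lemma~\ref{l7}. Since $c(\lambda)\le\binom n2$, formula (\ref{cont}) gives
\[
\pi_\lambda(\Theta_n)\le\alpha^{k\,c(\lambda)-(k-2)\binom n2}\le1 .
\]
Let $0<t<1$. The full twist of $tT$ is less than $1$ on all isotypic components except that of $(n)$, and on the latter $P_n(tT)=[n]_{t\alpha}!>0$. By Corollary~\ref{c1} and induction, all $P_n(tT)\ge0$. Now let $t\to1$.

\emph{Necessity.} Suppose that both (b) and (c) fail. Let $k$ be the least integer with $\alpha^{k-1}\beta>1$. Then $2\le k\le s$. Take $d=2$ in (\ref{model}). By (\ref{norm}),
\[
(D_0^{k+1}x_1,D_0^{k+1}x_1)=[k+1]_\alpha!\prod_{r=0}^{k}(1-\alpha^{r-1}\beta)<0,
\]
since the last factor is negative and all the others are positive.

Let $Y\subset W^{\otimes(k+1)}$ be spanned by the basis tensors with exactly one factor $y_2$. Since $x_1x_0=\kappa y_2+q_{01}x_0x_1$, the component of $B$ of multidegree $(k+1,1)$ is spanned by $\psi(Y)$ and $x_0^{k+1}x_1$. The latter vector is orthogonal to $\psi(Y)\subset\ker\partial_1'$, and its square is $[k+1]_\alpha!>0$. So the form takes a negative value on $\psi(Y)$, and by Lemma~\ref{l8} the operator $P_{k+1}(T_W)$ has a negative eigenvalue on $Y$.

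The $\mathcal{H}_{k+1}$-module $Y$ is generated by $y_1^{\otimes k}\otimes y_2$, so it involves only $(k+1)$ and $(k,1)$. As $\pi_{(k+1)}(P_{k+1})>0$, the negative eigenvalue belongs to $\pi_{(k,1)}(P_{k+1})$. This representation occurs in $V^{\otimes(k+1)}$ by Lemma~\ref{l7}. Hence $T$ has no Fock representation.
\end{proof}

\begin{corollary}
Let $d\ge2$ and $\alpha,\beta>0$. The relations \textup{(\ref{tw})} have a Fock representation if and only if $\alpha,\beta\le1$, or $\alpha>1$ and $\beta\in\{1,\alpha^{-1},\alpha^{-2},\ldots\}$. Their anticommuting version
\[
a_i^*a_i=1-\beta a_ia_i^*+(\alpha-\beta)\sum_{k<i}a_ka_k^*,\qquad
a_i^*a_j=-\sqrt{\alpha\beta}\,a_ja_i^*,\ i\ne j,
\]
has a Fock representation if and only if $\alpha,\beta\le1$, or $\alpha>1$ and
\[
\beta\in\{1,\alpha^{-1},\ldots,\alpha^{2-d}\}\cup(0,\alpha^{1-d}].
\]
\end{corollary}
\begin{proof}
For (\ref{tw}) we have $y_1^{\otimes k}\in V^{(k)}$, so $s=\infty$. In the second case $T$ is $-T_W$ with $\alpha$ and $\beta$ interchanged. Then $V^{(k)}$ is the quantum exterior power, of dimension $\binom dk$, so $s=d$.
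\end{proof}

In terms of $-\log_\alpha\beta$ the last set is $\{0,1,\ldots,d-2\}\cup[d-1,\infty)$, which is the Wallach set of the $d\times d$ matrix ball.

\end{document}
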